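# Logarithmic delay of magnetisation reversal across first-order transitions in O(n) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ordered $O(n)$ ferromagnet in $D\ge3$ dimensions under Langevin dynamics and a slow field ramp $h=t/t_s$. For finite $n\ge2$ and fixed temperature, we prove that the magnetisation of a large system cannot reverse before a time of order $\sqrt{t_s\ln t_s}$. The work dissipated in a cycle is therefore at least of order $\sqrt{\ln t_s/t_s}$, and pure $\sqrt{t_s}$ scaling fails in the thermodynamic limit. We prove matching upper bounds in a range of volumes, and a power-law upper bound on the reversal time in all volumes. The results concern ramps of small amplitude. They cover the nearest-neighbour XY model at almost every temperature of the ordered phase, and every $n$ after an arbitrarily weak generic change of the couplings. For $n=\infty$ we determine the scaling function and all leading constants.

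## 1 Introduction

A system driven through a phase transition leaves equilibrium, however slow the driving. At a continuous transition the Kibble–Zurek argument identifies the time scale on which this happens [1]. At a first-order transition (FOT) the answer depends on how the old phase decays. Recent work on scalar order parameters finds logarithmic laws associated with nucleation [2]. With a continuous symmetry the magnetisation can rotate instead.

Pelissetto and Vicari [3] developed and tested a finite-size scaling theory for $O(n)$ magnets under the ramp $h=t/t_s$. In a cubic box it describes volumes $V$ and times $t$ that are both of order $\sqrt{t_s}$. Scopa and Wald [4] considered the infinite system at $n=\infty$. From scaling arguments and numerical integration they proposed that, below $T_c$, the magnetisation and the dissipated work obey

$$M(t)\simeq\mathcal M(t/\sqrt{t_s}),\qquad W\propto t_s^{-1/2},\tag{1.1}$$

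and they argued that this extends to all $n\ge2$.

The hysteresis literature contains a finer prediction. Following the numerical study [5], Dhar and Thomas [6] and Somoza and Desai [7] found the exponent $1/2$ with logarithmic corrections. This is still the picture in the recent review [8]. It rests on the large-$n$ equations and, for finite $n$, on approximate spin-wave treatments. A logarithmic delay has been proved for a single noisy variable swept through a bifurcation [9]. We know of no such theorem for an interacting lattice magnet.

Here we prove the delay for the microscopic model at finite $n$, without any closure or low-temperature expansion. Let $\mu$ be the spontaneous magnetisation and let the coercive time $t_c$ be the first zero of $M$. For small $\nu>0$ we obtain the following.

| system | $t_c^2/(t_s\ln t_s)$ | $W\sqrt{t_s/\ln t_s}$ |
|---|---|---|
| finite $n$, any $V\ge t_s^{1/2+\nu}$ | $\ge\mu\nu-o(1)$ | $\ge4\mu^{3/2}\sqrt\nu-o(1)$ |
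| finite $n$, $V\asymp t_s^{1/2+\nu}$ | $\asymp\nu$ | $\asymp\sqrt\nu$ |
| $n=\infty$, $V=\infty$ | $\to\mu(D-2)/4$ | $\to2\mu^{3/2}\sqrt{D-2}$ |

The first two lines are the main result. In the third line the mechanism and the logarithm are due to [6,7], and our contribution is a proof of the full asymptotic form.

Section 2 defines the model and states the equilibrium input. Section 3 contains the bounds on the reversal and the large-$n$ scaling function. Section 4 treats hysteresis, and section 5 lists what remains open. The equilibrium and large-$n$ proofs are in the appendices.

## 2 Dynamics of the lattice O(n) model

### 2.1 Model and protocol

Take unit spins $s_i\in\mathbb R^n$ on a torus of even side $L$ and volume $V=L^D$, with $n\ge2$ and $D\ge3$. Write $m=V^{-1}\sum_is_i=(m_1,m_\perp)$. The action is

$$S_h=-\tfrac12\sum_{i,j}J(i-j)\,s_i\cdot s_j-hVm_1 .\tag{2.1}$$

The couplings, periodised on the torus, are

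$$J(i)=\beta\,\mathbf 1_{|i|=1}+2\sum_{k\ge1}\lambda_kK_{2^k}(i),\qquad K_\ell(i)=\frac{(1-1/\ell)^{|i|_1}}{(2\ell-1)^D}.\tag{2.2}$$

Here $\beta>0$ and $0\le\lambda_k\le\vartheta2^{-Ak}$, with $\vartheta>0$ and $A\ge3$. The choice $\lambda_k=0$ gives the nearest-neighbour model. In general the added coupling is $O(\vartheta|i|^{-D-A})$, where $\vartheta$ may be arbitrarily small and $A$ arbitrarily large. The kernel $K_\ell$ has Fourier transform

$$\hat K_\ell(q)=\prod_{a=1}^D\big[1+2\ell(\ell-1)(1-\cos q_a)\big]^{-1}\in(0,1].$$

Let $\pi_h\propto e^{-S_h}$ and $M_{\rm eq}(h)=\langle m_1\rangle_{\pi_h}$. The spontaneous magnetisation $\mu$ is the right derivative at $h=0$ of the infinite-volume pressure. We assume $\mu>0$, which holds for large $\beta$ [10].

The law $\rho_t$ of the spins follows the Langevin dynamics on the product of spheres,

$$\partial_t\rho=-\nabla\cdot(\rho v),\qquad v=-\nabla\big(\ln\rho+S_{h(t)}\big),\qquad h(t)=t/t_s,\tag{2.3}$$

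and $M(t)=\langle m_1\rangle_{\rho_t}$. The system starts in equilibrium at time $t_i=-h_0t_s$. For a small $\gamma>0$ we set

$$h_0=t_s^{-1/2+\gamma},\qquad\tau=\sqrt{\mu t_s},\qquad x=t/\tau,\qquad X=|t_i|/\tau=t_s^\gamma/\sqrt\mu .\tag{2.4}$$

Thus $h=\mu x/\tau$. In the scaling variable of (1.1) the ramp starts at $-X\to-\infty$. Constants $c,C$ depend only on the model.

### 2.2 Equilibrium input

We measure the squared length of the local magnetisation by

$$Q_\ell=V^{-1}\sum_{i,j}K_\ell(i-j)\,s_i\cdot s_j,\qquad|m|^2\le Q_\ell\le1 .$$

Put $P_\ell(\lambda)=\lim_{L\to\infty}V^{-1}\ln\langle e^{\lambda VQ_\ell}\rangle_{\pi_0}$. We call the model *rigid* if, for some $B\ge1$ and all large $\ell=2^k$,

$$P_\ell(\lambda)+P_\ell(-\lambda)\le\lambda/\ell\qquad\text{at }\lambda=\ell^{-B}.\tag{2.5}$$

This is a quantitative way of excluding coexistence between phases with different $|m|$.

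**Proposition 1.** *The model is rigid in each of the following cases.*

*(a) $n=2$ with nearest-neighbour couplings, at every $\beta$ with $\mu>0$ outside a set of Hausdorff dimension zero.*

*(b) Any $n\ge2$ and any $\beta,\vartheta,A$ as above, for almost every choice of independent uniform $\lambda_k\in[0,\vartheta2^{-Ak}]$.*

Let $f(\rho)=V^{-1}\langle\ln(\rho/\pi_0)\rangle_\rho\ge0$ be the excess free energy per site at zero field. Rigidity controls every state with small $f$, in equilibrium or not.

**Lemma 2.** *Suppose the model is rigid. Let $\ell=2^k$ be large, $L\ge\ell^{B+1}$, $f(\rho)\le\ell^{-B-1}$ and $0<h\le\ell^{-B-1}$. Then*

$$\big\langle|Q_\ell-\mu^2|\big\rangle_\rho\le C/\ell,\tag{2.6}$$

$$\big\langle\big||m|^2-\mu^2\big|\big\rangle_\rho\le C/\ell+CL^2f(\rho),\tag{2.7}$$

$$|M_{\rm eq}(h)-\mu|\le C/\ell+C\min\{1,1/(hV)\}.\tag{2.8}$$

Lemma 2 is proved in appendix A and Proposition 1 in appendix B.

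### 2.3 Free-energy balance

Let $\sigma=V^{-1}\langle|v|^2\rangle$ be the entropy production per site. By (2.3), any smooth observable obeys $\frac{d}{dt}\langle O\rangle=\langle v\cdot\nabla O\rangle$. The Cauchy–Schwarz inequality gives the known speed limit [11]

$$\Big|\frac{d}{dt}\langle O\rangle\Big|^2\le V\sigma\,\langle|\nabla O|^2\rangle .\tag{2.9}$$

Since $\nabla\ln(\rho/\pi_0)=-v+hV\nabla m_1$, we also have $\dot f=-\sigma+h\dot M$. Integration by parts yields

$$f(t_2)+\int_{t_1}^{t_2}\sigma\,dt+\int_{h(t_1)}^{h(t_2)}(M+\mu)\,dh=f(t_1)+\big[h(M+\mu)\big]_{t_1}^{t_2}.\tag{2.10}$$

Initially,

$$f(t_i)=\int_0^{h_0}\big[M_{\rm eq}(h_0)-M_{\rm eq}(h)\big]dh\le h_0.\tag{2.11}$$

Hence $f(t)\le9h_0$ for $|x|\le X$.

## 3 Off-equilibrium scaling across the FOT

For a rigid model we set $\kappa=1/[20D(B+1)]$ and fix exponents $0<\gamma<\nu\le\kappa$. All statements are for sufficiently large $t_s$.

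### 3.1 Delay of the reversal at finite n

**Theorem 3.** *Suppose the model is rigid. Uniformly in $V\ge t_s^{1/2+\nu}$ and $|x|\le X$,*

$$|M(x\tau)+\mu|\le C\,t_s^{-\nu}\ln t_s\;(1+x_+)^3e^{x_+^2},\qquad x_+=\max(x,0).\tag{3.1}$$

*In particular,*

$$t_c^2\ge\mu t_s\,(\nu\ln t_s-3\ln\ln t_s).\tag{3.2}$$

The bounds survive $L\to\infty$, with $\nu=\kappa$. The function $\mathcal M$ in (1.1) is therefore the constant $-\mu$.

The idea is that turning the magnetisation costs entropy production, and the only way to pay is with field energy already released by the turning. At fixed length this energy is quadratic in the angle, so the angle needs time to grow from a small initial value.

*Proof.* Choose $\ell=2^k\in[t_s^{4\kappa},2t_s^{4\kappa})$ and put

$$\eta=1/\ell,\qquad N=V/\tau,\qquad\varepsilon=X\eta+\frac{\ln(XN)}{N}\le Ct_s^{-\nu}\ln t_s .$$

The choice of $\kappa$ gives $L\ge\ell^{B+1}$ and $9h_0\le\ell^{-B-1}$. So Lemma 2 applies to $\rho_t$ throughout $|x|\le X$.

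Consider the observable

$$Y=V^{-1}\sum_{i,j}K_\ell(i-j)(s_i+\mu e_1)\cdot(s_j+\mu e_1)=Q_\ell+2\mu m_1+\mu^2,$$

and write $\langle Y\rangle=z^2$ with $z>0$. By (2.6),

$$z^2=2\mu(M+\mu)+O(\eta).\tag{3.3}$$

Since $0<\hat K_\ell\le1$, we have $|\nabla Y|^2\le4Y/V$. Then (2.9) gives $\dot z^2\le\sigma$. With primes denoting $d/dx$, this means that on any interval

$$\int z'^2\,dx\le\tau\int\sigma\,dt .\tag{3.4}$$

*Before the transition.* Equations (2.8) and (2.11) give $\tau f(t_i)+\tau h_0\,(M(t_i)+\mu)\le C\varepsilon$. Insert (3.3) and (3.4) into (2.10) on $[t_i,0]$:

$$\tau f(0)+\int_{-X}^0\big(z'^2+\tfrac12z^2\big)dx\le C\varepsilon .\tag{3.5}$$

On an interval of length at least one, $\sup z^2\le C\int(z'^2+z^2)$. Thus $z^2\le C\varepsilon$ on $[-X,0]$.

*After the transition.* The same substitution on $[0,x\tau]$ gives

$$\int_0^xz'^2\,ds\le C\varepsilon+\tfrac12x\,z(x)^2 .$$

Use $z'^2\ge(1+s)(z^2)'-(1+s)^2z^2$ and integrate by parts. Since $z(0)^2\le C\varepsilon$,

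$$\big(1+\tfrac x2\big)z(x)^2\le C\varepsilon+\int_0^x\big[1+(1+s)^2\big]z(s)^2\,ds .$$

Now $[1+(1+s)^2]/(1+s/2)=2s+4/(s+2)$. Gronwall's lemma therefore gives

$$z(x)^2\le C\varepsilon\,(1+x/2)^3e^{x^2}.$$

With (3.3) this proves (3.1). For $x_+^2\le\nu\ln t_s-3\ln\ln t_s$ the right side of (3.1) is $O((\ln t_s)^{-1/2})$, which proves (3.2). ∎

### 3.2 Upper bounds at finite n

**Theorem 4.** *(a) Suppose the model is rigid and $t_s^{1/2+\nu}\le V\le2t_s^{1/2+\nu}$. Then*

$$\int_0^Xx\,|\mu-M(x\tau)|\,dx\le C\nu\ln t_s,\qquad\text{and hence}\qquad t_c^2\le C\nu\,t_s\ln t_s.\tag{3.6}$$

*(b) Let $0<\delta<1$, let $\gamma<1/10$, and continue the ramp beyond $h_0$. In any volume, with or without rigidity, $M$ exceeds $-\delta$ before the time $C\delta^{-1}t_s^{D/(D+2)}$.*

Both parts use a lower bound on $\sigma$. Let $\Omega$ be a divergence-free vector field, acting on functions as a derivative. Then

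$$-\Omega\cdot v=\Omega\ln\rho+\Omega S_h,\qquad\big\langle(\Omega\ln\rho)(\Omega S_h)\big\rangle=-\langle\Omega^2S_h\rangle .\tag{3.7}$$

*Proof of (a). Step 1: global rotations.* For $\alpha=2,\dots,n$ let $\Omega_\alpha$ rotate all spins in the plane $(1,\alpha)$. Then

$$\sum_\alpha(\Omega_\alpha\cdot v)^2\le V|v|^2,\qquad|\Omega_\alpha S_h|=V|hm_\alpha|,\qquad\Omega_\alpha^2S_h=hVm_1 .$$

Expand the square, drop $(\Omega_\alpha\ln\rho)^2$ and use (3.7). For every smooth positive density $\rho$ this gives

$$\tfrac14\big\langle|\nabla(\ln\rho+S_h)|^2\big\rangle_\rho\ge\langle U\rangle_\rho,\qquad U=\tfrac14Vh^2|m_\perp|^2-\tfrac12(n-1)hm_1 .\tag{3.8}$$

*Step 2: a bound along trajectories.* Define

$$\mathcal A(t)=\int_0^tU\,dt'-\frac V2\Big[h(t)m_1(t)-\int_0^tm_1\dot h\,dt'\Big].$$

Let $\mathbb E$ refer to the actual process, and $\mathbb E^*$ to the same driven process started from $\pi_0$ at time $0$. We claim that

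$$\mathbb E^*e^{\mathcal A(t)}\le1.\tag{3.9}$$

Let $\varrho_t$ be the density of the spins under $\mathbb E^*$ when paths carry the weight $\exp\int_0^t(U+\frac12V\dot hm_1)dt'$. Set $\psi_t=\varrho_t\,\pi_0^{-1/2}e^{-hVm_1/2}$, so that $\psi_0=\pi_0^{1/2}$. The Feynman–Kac equation gives

$$\frac12\frac d{dt}\int\psi^2=-\int\big|\nabla\psi+\tfrac12\psi\nabla S_h\big|^2+\int U\psi^2 .$$

This is non-positive, by (3.8) with $\rho\propto\psi^2$. Hence $\mathbb E^*e^{\mathcal A(t)}=\int\psi_t\psi_0\le1$.

The actual path measure has relative entropy $Vf(0)$ with respect to the starred one. By (3.5), $Vf(0)\le CN\varepsilon\le C\ln N$. Here we used $N\asymp t_s^\nu$, $X=o(N)$ and $X^3N\eta\le C$. Set

$$Z_1=\ln\Big(1+X\int_0^Xe^{\mathcal A}\,dx\Big).$$

The entropy inequality (A.1) and (3.9) give $\mathbb EZ_1\le Vf(0)+\ln(1+X^2)\le C\ln N$.

Let $\xi=\big||m|^2-\mu^2\big|$. In the present range of volumes $L^2f\le Ct_s^{-1/6+5\kappa/3}\le\eta$, so (2.7) gives $\mathbb E\xi\le C\eta$. Call $x\in[0,X]$ *good* if $\mathcal A\le Z_1$ and $\xi\le1/(XN)$ at that time. By Markov's inequality the other times have expected Lebesgue measure at most $1/X+CX^2N\eta\le C/X$.

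*Step 3: growth.* In scaled variables,

$$\frac{2\mathcal A}{\mu N}=\int_0^x\Big[\tfrac12\mu s^2|m_\perp|^2-\frac{(n-1)s\,m_1}N+m_1\Big]ds-x\,m_1(x).\tag{3.10}$$

Let $\tilde m$ be $m_1$ truncated to $[-\mu,\mu]$, and put $m_\pm=\mu\pm\tilde m$. Then $|m_1-\tilde m|\le\xi/\mu$ and $|m_\perp|^2\ge m_+m_--\xi$. Adding $\mu$ to $m_1$ in the last two terms of (3.10) leaves their sum unchanged. Moreover $m_+-(n-1)s\tilde m/N\ge\mu s/N$, because $(n-1)X\le N$. At good times we therefore have

$$\Psi(x):=\int_0^x\Big[\tfrac12\mu s^2m_+m_-+\frac{\mu s}N\Big]ds\le x\,m_+(x)+\frac ZN,$$

where $Z=C\big(1+Z_1+NX^2\int_0^X\xi\,dx\big)\ge1$ satisfies $\mathbb EZ\le C\ln N$.

For $x\ge x_1:=(4Z/\mu)^{1/2}$ we have $\Psi\ge2Z/N$. At good times beyond $x_1$ it follows that $xm_+\ge\Psi/2$, and so

$$\Psi'\ge\tfrac14\mu\,x\,m_-\Psi .$$

The function $\Psi$ is increasing and at most $CX^3$. These times thus contribute at most $C\ln(X^3N)$ to $\int_0^Xx\,m_-dx$. Times before $x_1$ contribute at most $4Z$. Times that are not good contribute $O(1)$ on average. Hence $\mathbb E\int_0^Xx\,m_-dx\le C\ln N$.

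Since $\mathbb Em_-=\mu-M+O(\eta)$, the first bound in (3.6) follows. The second follows because $M<0$ before $t_c$ and $X^2\gg\ln t_s$. ∎

*Proof of (b).* We use modulated rotations, as in the Mermin–Wagner argument. Let $\{\varphi_q\}$ be a real orthonormal Fourier basis, and let $\Omega_q$ rotate spin $i$ in the plane $(1,2)$ at rate $\varphi_q(i)$. Then $\sum_q(\Omega_q\cdot v)^2\le|v|^2$. Translation invariance of $\rho_t$ gives

$$\langle\Omega_q^2S_h\rangle\le\hat J(0)-\hat J(q)+hM\le C|q|^2+hM .$$

Apply $(a+b)^2\ge4ab$ in (3.7):

$$\sigma\ge\frac4V\sum_q\big(-hM-C|q|^2\big)_+ .$$

If $M\le-\delta$ and $0\le\delta h\le1$, this is at least $c(\delta h)^{1+D/2}$. Suppose $M\le-\delta$ from time $0$ until the field reaches some $h\in[h_0,1/\delta]$. Then (2.10) gives $c\,(\delta h)^{1+D/2}\,ht_s\le Ch$. This fails at $h=C'\delta^{-1}t_s^{-2/(D+2)}$ if $C'$ is large. ∎

### 3.3 Scaling function at n = ∞

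The large-$n$ equations of [4] are

$$\dot M=-m_{\rm eff}^2M+h,\qquad\partial_tG_\perp=-2(m_{\rm eff}^2+q^2)G_\perp+2,\qquad m_{\rm eff}^2=r+u\Big[M^2+\int_qG_\perp\Big].\tag{3.11}$$

Here $u>0$ and $\int_q=\int_{|q|<\Lambda}d^Dq/(2\pi)^D$. The ordered phase is $r<r_c=-u\int_qq^{-2}$, with $\mu^2=(r_c-r)/u$.

**Theorem 5.** *Let $D>2$ and $r<r_c$, and let $\gamma$ be small. Start (3.11) in equilibrium at any field in $[-H,-h_0]$, with $H$ fixed. Let $x_*$ be the large root of*

$$x_*^{-D/2}e^{x_*^2}=\frac2{\sqrt\pi}(8\pi)^{D/2}\mu^2\,\tau^{D/2-1}.\tag{3.12}$$

*Then, uniformly for $0\le x\le X$,*

$$M(x\tau)=\mu\tanh\frac{x^2-x_*^2}2+o(1).\tag{3.13}$$

*Moreover $\int_{-X}^X|M(x\tau)-\mu\,\mathrm{sgn}(x-x_*)|\,dx\to0$.*

The proof is in appendix C. Solving (3.12) gives

$$t_c^2=\mu t_s\Big[\frac{D-2}4\ln t_s+\frac D4\ln\ln t_s+O(1)\Big].\tag{3.14}$$

The correct scaling variable is thus $(t^2-t_c^2)/(2\mu t_s)$, and the reversal lasts a time of order $\sqrt{t_s/\ln t_s}$. The growth factor $e^{x^2}$ in the finite-$n$ bound (3.1) is the one that occurs in (3.13). Since $x_*$ varies very slowly, an approximate collapse in $t/\sqrt{t_s}$ is to be expected over a limited range of $t_s$.

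## 4 Hysteresis and dissipated work

Sweep the field from $-h_0$ to $h_0$ and back, letting the system equilibrate at each turning point. The two sweeps are related by spin reversal, so the work dissipated per site is

$$W=-2\int_{-h_0}^{h_0}M\,dh=\frac{2\mu}\tau\Big[\int_0^X(\mu-M)\,dx-\int_{-X}^0(M+\mu)\,dx\Big].\tag{4.1}$$

**Corollary 6.** *Under the hypotheses of Theorem 3,*

$$W\ge(4-o(1))\,\mu^{3/2}\sqrt{\nu\ln t_s/t_s}.$$

*Under those of Theorem 4(a), also $W\le C\sqrt{\nu\ln t_s/t_s}$. For $n=\infty$,*

$$W=\frac{4\mu^2x_*+o(1)}\tau\sim2\mu^{3/2}\sqrt{(D-2)\ln t_s/t_s}.$$

*Proof.* At finite $n$ the second integral in (4.1) is $O(\varepsilon)$, by (3.3) and (3.5). By (3.1) the first integrand is $2\mu-o(1)$ up to $x^2=\nu\ln t_s-3\ln\ln t_s$. Afterwards it is at least $-C\eta$, because $M^2\le\langle Q_\ell\rangle\le\mu^2+C\eta$. This gives the lower bound.

For the upper bound, split the first integral at $x=\sqrt{\nu\ln t_s}$ and apply (3.6) to the later part. The case $n=\infty$ follows from the last statement of Theorem 5. ∎

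## 5 Summary and outlook

For finite $n$ and fixed temperature, the logarithmic delay follows from free-energy balance and one equilibrium property, which we have verified for the models of Proposition 1. It appears as soon as $V$ exceeds the finite-size scaling volume $\sqrt{t_s}$ of [3] by a small power of $t_s$, and it persists in infinite volume. The exponent $1/2$ in (1.1) is correct wherever we have two-sided bounds, but the pure power law is not.

Three questions remain open at finite $n$.

1. In infinite volume our bounds do not match. For $D=3$, the first time at which $M$ reaches $-\mu/2$ lies between $c\sqrt{t_s\ln t_s}$ and $Ct_s^{3/5}$. We expect the lower bound to have the right order.
2. We start at the small field $-t_s^{-1/2+\gamma}$. A fixed starting field would require an adiabatic estimate for the early part of the ramp, which we have only for $n=\infty$.
3. For $n\ge3$ with purely nearest-neighbour couplings, Theorems 3 and 4(a) are conditional on (2.5). Even the classification of translation-invariant Gibbs states is open for those models [12].

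## Appendix A. Equilibrium estimates

We use three standard facts.

First, for probability measures $\rho,\pi$ and any bounded $O$,

$$\langle O\rangle_\rho\le\langle\ln(\rho/\pi)\rangle_\rho+\ln\langle e^O\rangle_\pi .\tag{A.1}$$

Second, the pressure on the torus differs from its limit by at most $CL^{-1}\sum_i|i||J(i)|$, as one sees by cutting the bonds across the boundary of a box. For $|\lambda|\le1/\ell$, the finite-volume version of $P_\ell(\lambda)$ is therefore within $C/L$ of its limit.

Third, the couplings (2.2) are reflection positive, so Gaussian domination holds [10]. For every $h$ and every vector field $g$ with $\sum_ig_i=0$,

$$\big\langle e^{\sum_ig_i\cdot s_i}\big\rangle_{\pi_h}\le e^{(g,\mathcal D^{-1}g)/2},\qquad\mathcal D(q)=\hat J(0)-\hat J(q)\ge c|q|^2 .\tag{A.2}$$

In particular the two-point function obeys the infrared bound $\hat G(q)\le C/|q|^2$ for $q\ne0$.

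*Proof of Lemma 2.* The quadratic form $T=Q_\ell-|m|^2\ge0$ involves only modes $q\ne0$. Splitting the sum at $|q|=1/\ell$ shows that, for $L\ge\ell$,

$$V^{-1}\sum_{q\ne0}\hat K_\ell(q)/|q|^2\le C\ell^{2-D}\le C/\ell .$$

Take $\theta=cL^{-2}$ with $2\theta/\mathcal D\le\frac12$, and average (A.2) over a Gaussian $g$ of covariance $2\theta\hat K_\ell$ on the non-zero modes:

$$\langle e^{\theta VT}\rangle_{\pi_h}\le\prod_{q\ne0}\big(1-2\theta\hat K_\ell/\mathcal D\big)^{-n/2}\le e^{C\theta V/\ell}.$$

By (A.1),

$$\langle T\rangle_{\pi_h}\le C/\ell,\qquad\langle T\rangle_\rho\le C/\ell+CL^2f(\rho).\tag{A.3}$$

Next let $\lambda=\ell^{-B}$ and $\bar Q=P_\ell(\lambda)/\lambda$, which does not depend on $L$. Rigidity and $1/L\le\lambda/\ell$ give $\langle e^{\lambda V|Q_\ell-\bar Q|}\rangle_{\pi_0}\le2e^{C\lambda V/\ell}$. By (A.1),

$$\langle|Q_\ell-\bar Q|\rangle_\rho\le C/\ell\qquad\text{whenever }f(\rho)\le\lambda/\ell .\tag{A.4}$$

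This applies to $\pi_h$ for $0<h\le\lambda/\ell$, since $f(\pi_h)\le h$.

Integration by parts along global rotations gives the Ward identity $\langle|m_\perp|^2\rangle_{\pi_h}=(n-1)M_{\rm eq}/(hV)$. Hence

$$\langle Q_\ell\rangle_{\pi_h}=M_{\rm eq}^2+\frac{M_{\rm eq}'}V+\frac{(n-1)M_{\rm eq}}{hV}+\langle T\rangle_{\pi_h}.$$

All terms are non-negative, which bounds $M_{\rm eq}^2$ from above. For a lower bound, average over fields in $[h/2,h]$ and use that $M_{\rm eq}$ is increasing with values in $[0,1]$. We obtain

$$\bar Q-C/\ell-C/(hV)\le M_{\rm eq}(h)^2\le\bar Q+C/\ell .\tag{A.5}$$

Letting $L\to\infty$ and then $h\downarrow0$ gives $|\bar Q-\mu^2|\le C/\ell$. Now (A.4), (A.3) and (A.5) give (2.6), (2.7) and (2.8). ∎

## Appendix B. Rigidity of the ordered phase

### B.1 The XY model

We prove Proposition 1(a). The argument is a quantitative version of the uniqueness proof of Messager, Miracle-Solé and Pfister [13]. It uses Ginibre's duplicated variables and his inequality, which says that cosines of angle differences are positively correlated [14].

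Write $s_i=(\cos\theta_i,\sin\theta_i)$. For $\lambda>0$ let $\langle\cdot\rangle_\pm$ be the Gibbs states with actions $S_0\mp\lambda VQ_\ell$. Put $G_i^\pm=\langle s_0\cdot s_i\rangle_\pm$, and let $\Delta=G_e^+-G_e^-$ for a lattice unit vector $e$. By convexity,

$$P_\ell(\lambda)+P_\ell(-\lambda)\le\lambda\limsup_{L\to\infty}\sum_iK_\ell(i)\,(G_i^+-G_i^-).\tag{B.1}$$

*Step 1: $G^+$ is bounded below.* Apply (A.1) with $\rho=\pi_h$, and let $L\to\infty$ and $h\downarrow0$. This gives $P_\ell(\lambda)\ge\lambda\mu^2$, so $\liminf_L\langle Q_\ell\rangle_+\ge\mu^2$. The plus state is reflection positive, so as in (A.3) we get $\langle|m|^2\rangle_+\ge\mu^2-C/\ell-o(1)$.

We also have $G_i^+\ge G_j^+G_{i-j}^+$. To see this, fix $\theta_j=0$ and expand $\cos(\theta_0-\theta_i)$. The cosine term is bounded below by Ginibre's inequality. The sine term is non-negative, because given all the cosines the signs of the sines form an Ising ferromagnet. Average over $j$ and use the infrared bound:

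$$G_i^+\ge\langle|m|^2\rangle_+^2-CV^{-2}\sum_{q\ne0}|q|^{-4}\ge\mu^4/2,$$

for large $\ell$ and then large $L$.

*Step 2: comparison along a path.* Sample $\theta$ from the plus state and $\theta'$ independently from the minus state. Write $\theta=a-b$ and $\theta'=a+b$, and let $a_{ij}=a_j-a_i$. The joint weight is

$$\exp\Big[2\beta\sum_{\langle ij\rangle}\cos a_{ij}\cos b_{ij}+2\lambda\sum_{i,j}K_\ell(i-j)\sin a_{ij}\sin b_{ij}\Big].$$

Expanding the exponential shows that $(F,H)=\mathbb E[F(a)H(b)]$ is a symmetric positive semidefinite form.

For neighbours $i,j$ take $F=\sin a_{ij}$ and $H=\sin(b_{ij}+2b_{0i})$. The product formula for sines gives

$$(F,F)=\Delta/2,\qquad(F,H)=\tfrac12\big(G_j^+G_i^--G_j^-G_i^+\big).$$

Also $(H,H)\le1$. By Cauchy–Schwarz and step 1, the ratio $G^-/G^+$ changes by at most $C\sqrt\Delta$ across an edge. It equals one at the origin, so $G_i^+-G_i^-\le C|i|_1\sqrt\Delta$. The sum in (B.1) is therefore at most $C\ell\sqrt\Delta$.

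*Step 3: $\Delta$ is small.* Let $p(\beta)$ be the nearest-neighbour pressure. It is convex, so $p''$ is a locally finite measure. In finite volume, $DG_e^\pm$ are the $\beta$-derivatives of two convex pressures that lie within $\lambda$ of the unperturbed one. Bounding derivatives by difference quotients gives

$$\limsup_{L\to\infty}D\Delta\le p''\big([\beta-\delta,\beta+\delta]\big)+4\lambda/\delta .$$

For each $\alpha\in(0,1)$, the set of $\beta$ at which $p''([\beta-\delta,\beta+\delta])$ is not $O(\delta^\alpha)$ has zero $\alpha$-dimensional Hausdorff measure [15, Prop. 4.9]. Outside a set of dimension zero, this bound thus holds for some $\alpha>0$.

Taking $\delta=\sqrt\lambda$ gives $\limsup_L\Delta\le C\lambda^{\alpha/2}$. The right side of (B.1) is then at most $C\ell\lambda^{1+\alpha/4}$, and (2.5) holds for any $B>8/\alpha$. ∎

### B.2 Generic couplings

We prove Proposition 1(b) by quantifying the familiar fact that a convex pressure is differentiable almost everywhere. Fix $\ell=2^k$ and all couplings except $\lambda_k$. As a function $p(y)$ of $y=\lambda_k\in\mathbb R$, the pressure is convex with slopes in $[0,1]$. Therefore

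$$\int_{\mathbb R}\big[p(y+\lambda)+p(y-\lambda)-2p(y)\big]dy\le\lambda^2 .$$

The integrand is non-negative, and at $y=\lambda_k$ it is the left side of (2.5). By Markov's inequality, (2.5) fails with probability at most $\vartheta^{-1}\ell^{A+1}\lambda$. For $B=A+2$ this equals $\vartheta^{-1}2^{-k}$. The Borel–Cantelli lemma completes the proof. ∎

## Appendix C. The large-n limit

We prove Theorem 5. Constants may now also depend on $H$.

*Step 1: a closed equation.* We start from the usual Volterra reduction, see for instance [16]. Extend the solution to all earlier times by its initial equilibrium values. Put

$$g=\exp\Big(2\int_0^tm_{\rm eff}^2\,dt'\Big),\qquad\Phi=M\sqrt g,\qquad\Gamma=\mu\sqrt g .$$

Then $g$ decays exponentially as $t\to-\infty$. For $t\ge0$ let $F(t)=2\int_qe^{-2q^2t}\sim2(8\pi t)^{-D/2}$ and $E(t)=2ue^{2rt}$. Equations (3.11) give $\dot\Phi=h\sqrt g$ and $g=E*(\Phi^2+F*g)$, where $*$ is convolution over the past. The kernel $E*F$ has mass $r_c/r<1$, so iteration yields

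$$\dot\Phi=\frac h\mu\Gamma,\qquad\Gamma^2=w*\Phi^2,\qquad M=\frac{\mu\Phi}\Gamma,\qquad w=\mu^2\sum_{j\ge0}E*(F*E)^{*j}.\tag{C.1}$$

The kernel $w$ is a continuous positive probability density on $[0,\infty)$.

We use the following result [17]. If $p$ is a continuous probability density on $[0,\infty)$ with $p(t)\sim ct^{-a}$, $a>1$, then $\sum_{j\ge1}\theta^jp^{*j}\sim\theta(1-\theta)^{-2}p$ for $0<\theta<1$. It gives $w\sim F/\mu^2$. In particular $w\asymp(1+t)^{-D/2}$, so $w*w\le Cw$.

In the variable $x$, (C.1) reads $\Phi'=b\Gamma$ and $\Gamma^2=w_\tau*\Phi^2$. Here $b=\max(x,x_i)$, the starting time is $x_i\le-X$, and

$$w_\tau(s)=\tau w(\tau s)\sim\zeta s^{-D/2}\quad(\tau s\to\infty),\qquad\zeta=2(8\pi)^{-D/2}\mu^{-2}\tau^{1-D/2}.$$

The equations are homogeneous, so we may normalise $\Phi(0)=-1$.

*Step 2: $|\Gamma'|\le CX\Gamma$ on $[-X-1,X]$.* For $x\le0$, $\Phi$ is negative and $|\Phi|$ increases, so $\Gamma\le|\Phi|$. Then $|\dot\Phi|\le H|\Phi|/\mu$, which in turn gives $\Gamma\ge c|\Phi|$. Thus $|\Phi|$ decays into the past at a rate of at least $c|b|$.

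By Cauchy–Schwarz, $\Gamma'^2\le w_\tau*(b^2\Gamma^2)$. Times with $|b|\le2X$ contribute at most $4X^2\,w_\tau*w_\tau*\Phi^2\le CX^2\Gamma^2$. Other times, if there are any, contribute at most $C\tau^2e^{-cX^2}\Phi(-X-3)^2$. This is negligible, since the interval $[-X-3,-X-2]$ alone gives $\Gamma^2\ge\tau^{-C}\Phi(-X-3)^2$.

*Step 3: separating the memory.* Let $\delta=\tau^{-1/2}$ and $\omega=X\delta+\tau^{-(D-2)/4}$. Take $\gamma$ so small that $\omega X^2$ decays as a power of $\tau$. The mass of $w_\tau$ beyond $\delta$ is $O(\omega)$. For $s\le\delta$, step 2 gives $|\Phi(x-s)-\Phi(x)|\le C\omega\Gamma(x)$. The positive part of $\Phi$ is non-decreasing, so its contribution to $\Gamma^2$ from $s>\delta$ is $O(\omega\Phi^2)$. With $\Phi_-=\max(-\Phi,0)$ we obtain, on $[-X,X]$,

$$\Gamma=(1+O(\omega))\sqrt{\Phi^2+a^2},\qquad a^2(x)=\int_\delta^\infty w_\tau(s)\,\Phi_-(x-s)^2\,ds.\tag{C.2}$$

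For $x\le0$ we have $a^2\le C\omega\Phi^2$, so $M=-\mu+O(\omega)$. Integrating $\Phi'=x\Gamma$ gives $\Phi_-^2\le2e^{-x^2}$ on $[-X,X]$, and $\int_{-\infty}^{-X}\Phi^2\le Ce^{-X^2}$ by step 2. Since $a^2\le C\omega$, we also have $\Phi\to-e^{-x^2/2}$ locally uniformly.

Split the integral in (C.2) at $s=1$ and call the part with $s\ge1$ $a_0^2$. For $0\le x\le X$,

$$a^2=a_0^2+O(\omega e^{2x-x^2}),\qquad a_0^2\le C\zeta(1+x)^{-D/2},\qquad a_0^2\sim\sqrt\pi\,\zeta x^{-D/2}\quad(x\to\infty).\tag{C.3}$$

The last two statements follow from $x/(x-y)\le1+|y|$ for $y\le x-1$ and dominated convergence.

*Step 4: matching.* Set $\chi=(x^2-x_*^2)/2$ and $a_*=2e^{-x_*^2/2}$. Equation (3.12) says that $a_*^2=\sqrt\pi\,\zeta x_*^{-D/2}$. Since $x_*=O(\sqrt{\ln\tau})$, we have $X\omega e^{2x_*}\to0$. Fix a large number $R$.

While $\Phi<0$, (C.2) gives

$$\big(\Phi^2e^{x^2}\big)'=O(\omega x)+O\big(xa^2e^{x^2}\big).$$

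By (C.3), $\Phi^2e^{x^2}=1+O(e^{-2R})+o(1)$ for $x\ge0$ with $\chi\le-R$. In particular $\Phi$ stays negative there, and at $\chi=-R$

$$\operatorname{arsinh}(\Phi/a_*)=-R+O(e^{-2R})+o(1).$$

For $|\chi|\le R$ we have $a=(1+o(1))a_*$, so $d\Phi/d\chi=(1+o(1))\sqrt{\Phi^2+a_*^2}$. Hence $\operatorname{arsinh}(\Phi/a_*)=\chi+O(e^{-2R})+o(1)$, that is,

$$M/\mu=\tanh\chi+O(e^{-2R})+o(1).\tag{C.4}$$

For $\chi\ge R$ we have $a\le Ca_*$ and $d\Phi/d\chi\ge(1-C\omega)\Phi$, so $\Phi\ge ca_*e^\chi$. In both outer regions, (C.2) and (C.3) now give

$$|M/\mu-\operatorname{sgn}\chi|\le C\big(\omega+a^2/\Phi^2\big)\le Ce^{-|\chi|}+C\omega e^{2x_*}.\tag{C.5}$$

For $\chi\le-R$ we used $x_*/(1+x)\le C(1+|\chi|)^{1/2}$.

Letting $t_s\to\infty$ and then $R\to\infty$ in (C.4) and (C.5) proves (3.13). The integral statement follows because $\int_0^Xe^{-|\chi|}dx=O(1/x_*)$. ∎
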